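\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\codim}{codim}
\newcommand{\jj}{\mathbf{j}}

\title[Hall-Littlewood integrals and symplectic saturation]{The vanishing of some $p$-adic Hall-Littlewood integrals, and saturation for $Sp(2n)\subset Gl(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplicities in the restriction of a representation $V_\lambda$ of $Gl(2n)$ to the symplectic group are integrals of Schur functions against symplectic characters. Venkateswaran expressed four Hall-Littlewood analogs of such integrals as $p$-adic measures, and decided when the first one vanishes, provided that $\lambda$ has at most $n$ parts. We determine when each of the four vanishes, for all weights and for each odd prime separately. In three cases the criterion is a single Littlewood-Richardson coefficient. In the symplectic case we evaluate the integral as a sum of positive terms, and show that its vanishing is governed by a parity condition and linear inequalities. The last statement is the saturation property for $Sp(2n)\subset Sl(2n)$. It answers a question of Pasquier and Ressayre for this pair, and was previously known for $n\leq 5$.
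\end{abstract}

\maketitle

\section{Introduction}

Restricting a representation to a subgroup raises two questions: what are the multiplicities, and which of them are nonzero? For tensor products of representations of $Gl(m)$, the Littlewood-Richardson rule answers the first. The second has an answer of a different kind. By the work of Klyachko \cite{Kly} and Knutson and Tao \cite{KT}, a Littlewood-Richardson coefficient $c^{\gamma}_{\alpha,\beta}$ is nonzero exactly when Horn's linear conditions hold. The key step is the saturation theorem, which says that $c^{N\gamma}_{N\alpha,N\beta}\neq0$ implies $c^{\gamma}_{\alpha,\beta}\neq0$.

Now let $\lambda$ and $\mu$ be dominant weights of $Gl(2n)$ and $Sp(2n)$, and consider the branching multiplicity
\begin{equation*}
[\lambda:\mu]=\int_{Sp(2n)}s_\lambda(g)\,sp_\mu(g)\,dg
\end{equation*}
(the integral is over the compact group). If $\lambda$ is a partition with at most $n$ parts, Littlewood's rule gives $[\lambda:\mu]=\sum_\nu c^{\lambda}_{\mu,\nu^2}$, where $\nu^2=(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$. Rules for arbitrary $\lambda$ were found by Sundaram \cite{Su} and Kwon \cite{Kw}. Pasquier and Ressayre \cite{PR} asked whether a class of branching problems containing this one has the saturation property, and they verified it here for $n\leq5$. The recent polyhedral models of Fei \cite{Fei} give the same range.

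Macdonald and Hall-Littlewood deformations of such integrals were studied in \cite{RV,VV}. Venkateswaran \cite{V}, using the spherical functions of \cite{HS,Offen}, related four of them to $p$-adic symmetric spaces $G/H$. Let $p$ be an odd prime, $F=\mathbb{Q}_p$, and $E=F(\sqrt a)$ the unramified quadratic extension, with $a$ a unit. The cases are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $G$ & $H$ & $(t_0,t_1)$ & $t_p$\\ \hline
\textbf{Case 1} & $Gl_{2n}(F)$ & $Gl_n(E)$ & $(t^{1/2},-t^{1/2})$ & $p^{-1}$\\ \hline
\textbf{Case 2} & $Gl_{2n}(E)$ & $Gl_{2n}(F)$ & $(1,t^{1/2})$ & $p^{-2}$\\ \hline
\textbf{Case 3} & $Gl_{2n}(F)$ & $Sp_{2n}(F)$ & & $p^{-1}$\\ \hline
\textbf{Case 4} & $Gl_{2n}(F)$ & $Gl_n(F)\times Gl_n(F)$ & $(t^{1/2},t^{1/2})$ & $p^{-1}$\\ \hline
\end{tabular}
\end{center}

\noindent The corresponding integrals over the $n$-torus $T$ are
\begin{align*}
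I_{\lambda\mu}(t)&=\frac1Z\int_T P_\lambda(x^{\pm1};t)\,K_\mu(x;t;t_0,t_1,0,0)\,\tilde\Delta_K(x;t;t_0,t_1)\,dT&&\text{in Cases 1, 2, 4},\\
I_{\lambda\mu}(t)&=\frac1Z\int_T P_\lambda(t^{\pm1/2}x;t)\,P_\mu(x^{-1};t^2)\,\tilde\Delta_S(x;t^2)\,dT&&\text{in Case 3}.
\end{align*}
Here $P_\lambda$ is a Hall-Littlewood polynomial, $K_\mu$ is a Koornwinder polynomial at $q=0$, and $Z$ is the integral of the density. In Case 3, $\mu$ may be any dominant weight of $Gl(n)$. Let $K$ be the standard maximal compact subgroup of $G$, and $c_\lambda$ the characteristic function of $Kp^\lambda K$. The double cosets $K\backslash G/H$ have representatives $\gamma_\mu$, described in Section 2.

\begin{theorem}\cite[Theorems 1.3 and 1.6]{V}\label{known}
In each case, $I_{\lambda\mu}(t_p)$ is an explicit positive multiple of $\int_H c_\lambda(\gamma_\mu h)\,dh$. In Case 1, if $\lambda$ is a partition with at most $n$ parts, then $I_{\lambda\mu}(t)$ vanishes identically if and only if $c^\lambda_{\mu,\nu^2}=0$ for all $\nu$.
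\end{theorem}

\noindent This criterion is false for longer $\lambda$ (see Example 1), and it leaves open whether a nonzero $I_{\lambda\mu}$ can vanish at a particular prime. Our first result settles the vanishing problem in all four cases. Put
\begin{equation*}
\mu\bar\mu=(\mu_1,\dots,\mu_n,-\mu_n,\dots,-\mu_1),\qquad \lambda^{o}=(\lambda_1,\lambda_3,\dots,\lambda_{2n-1}),\qquad \lambda^{e}=(\lambda_2,\lambda_4,\dots,\lambda_{2n}).
\end{equation*}

\begin{theorem}\label{vanishing}
For all dominant weights $\lambda,\mu$ and every odd prime $p$, the following are equivalent:
\begin{enumerate}
\item $I_{\lambda\mu}(t)$ is not identically zero.
\item $\int_H c_\lambda(\gamma_\mu h)\,dh\neq0$.
\item $[\lambda:\mu]\neq0$ in Case 1;\quad $c^{\lambda}_{\lambda,\mu\bar\mu}\neq0$ in Cases 2 and 4;\quad $c^{\mu}_{\lambda^o,\lambda^e}\neq0$ in Case 3.
\end{enumerate}
\end{theorem}

In Case 1 this comes from an evaluation, which extends the identity for $\mu=0$ in \cite{VV,V} to all $\mu$.

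\begin{theorem}\label{evaluation}
In Case 1, for partitions $\lambda$ and $\mu$ with at most $2n$ and $n$ parts,
\begin{equation*}
I_{\lambda\mu}(t)=\sum_{\nu\in\Lambda_n^+}\frac{v_n(t^2)\,v_{\nu^2}(t)}{v_\nu(t^2)\,v_\lambda(t)}\sum_{\substack{\tau\in\LR(\lambda,\mu,\nu^2)\\ \tau\text{ ballot}}}f_\tau(t)\,w_\tau(t).
\end{equation*}
Every term is positive at $t=p^{-1}$ and equals $1$ at $t=0$.
\end{theorem}

\noindent The inner sum is over Littlewood-Richardson tableaux, and $f_\tau$ is the contribution of $\tau$ to a Hall polynomial. The ballot condition and the rational function $w_\tau$ are defined in Section 3.

In Cases 2, 3 and 4, Theorem \ref{vanishing} reduces the vanishing problem to Horn's conditions. For a similar answer in Case 1 one needs saturation, and we prove it in every rank.

\begin{theorem}\label{saturation}
We have $[\lambda:\mu]\neq0$ if and only if $|\lambda|-|\mu|$ is even and $[N\lambda:N\mu]\neq0$ for some $N\geq1$.
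\end{theorem}

\noindent Thus, in Case 1, the three statements of Theorem \ref{vanishing} hold exactly when $|\lambda|-|\mu|$ is even and $(\lambda,\mu)$ satisfies the linear inequalities of Berenstein and Sjamaar \cite{BS}.

Several ideas in the proofs have earlier sources. We pass from filtered spaces to lattices by a fixed point, as Kapovich, Leeb and Millson do for polygons in buildings \cite{KLM}, and we find it by a variant of an argument of Laffaille \cite{La}. Our extremal choice of weights is modeled on the largest lifts of \cite{KT}. It leaves half-integral odd cycles, like those in Min's proof of saturation for Newell-Littlewood numbers \cite{Min}. The closest precedent is the proof of tensor saturation for $Spin(2n)$ in \cite{OAI}, which works in a path model. It also reduces to two odd components, and joins them by a count of eigenvalue multiplicities. We do not use the results of \cite{Min,OAI}. The criteria in Cases 3 and 4 have analogs for Hermitian matrices in \cite{FFLP} and \cite{Pa}, respectively.

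Section 2 collects notation and the results that we quote. Theorems \ref{evaluation} and \ref{vanishing} are proved in Section 3, and Theorem \ref{saturation} in Section 4.

\section{Background}

\subsection{Symmetric function theory}
Let $\Lambda_m$ be the set of weakly decreasing vectors in $\mathbb{Z}^m$, and $\Lambda_m^+$ the subset of partitions. We write $|\lambda|=\sum\lambda_i$, $n(\lambda)=\sum(i-1)\lambda_i$ and $\lambda^*=(-\lambda_m,\dots,-\lambda_1)$. The number of entries of $\lambda$ equal to $i$ is $m_i(\lambda)$, and
\begin{equation*}
v_m(t)=\prod_{i=1}^m\frac{1-t^i}{1-t},\qquad v_\lambda(t)=\prod_{i\in\mathbb{Z}}v_{m_i(\lambda)}(t).
\end{equation*}
Let $\rho_2=(n-\frac12,n-\frac32,\dots,\frac12-n)$, and let $\rho_1$ consist of its first $n$ entries. The densities are
\begin{equation*}
\tilde\Delta_S=\prod_{i\neq j}\frac{1-x_i/x_j}{1-tx_i/x_j},\qquad
\tilde\Delta_K=\prod_i\frac{1-x_i^{\pm2}}{(1-t_0x_i^{\pm1})(1-t_1x_i^{\pm1})}\prod_{i<j}\frac{1-x_i^{\pm1}x_j^{\pm1}}{1-tx_i^{\pm1}x_j^{\pm1}},
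\end{equation*}
with a product over all choices of signs. Each $I_{\lambda\mu}(t)$ is an expansion coefficient times a ratio of norms, so it is a rational function of $t^{1/2}$. In Case 1 the Weyl integration formula gives $I_{\lambda\mu}(0)=[\lambda:\mu]$.

The \textit{volume} of a lattice over a discrete valuation ring is minus the valuation of the determinant of a basis. We will use three known facts.

\textbf{Fact 1} (Hall, Green, Klein; see \cite[Ch.~II, \S\S3--4]{Mac}, \cite{Kl}, \cite[\S4]{Sch}). Let $Q$ be a module of finite length and type $\lambda$ over a discrete valuation ring with uniformizer $\pi$. Let $Q'$ be a submodule of type $\mu$ and cotype $\beta$, and let $\lambda^{(i)}$ be the type of $Q/\pi^iQ'$. The conjugates of the $\lambda^{(i)}$ form a Littlewood-Richardson tableau $\tau$ of shape $\lambda'/\beta'$ and weight $\mu'$. The set $\LR(\lambda,\mu,\beta)$ of such tableaux has $c^\lambda_{\mu,\beta}$ elements, and each of them occurs over every discrete valuation ring. If the residue field has $q$ elements, the number of $Q'$ with tableau $\tau$ is
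\begin{equation*}
q^{n(\lambda)-n(\mu)-n(\beta)}f_\tau(q^{-1}),
\end{equation*}
where $f_\tau\in\mathbb{Z}[t]$ depends only on $\tau$, and $f_\tau(0)=1$.

\textbf{Fact 2} \cite{Kly,KT}. For $\mathsf I=\{i_1<\dots<i_r\}$ put $\kappa(\mathsf I)=(i_r-r,\dots,i_1-1)$. Three $r$-subsets of $\{1,\dots,n\}$ form a \textit{Horn triple} if $c^{\kappa(\mathsf K)}_{\kappa(\mathsf I),\kappa(\mathsf J)}\neq0$. For $\alpha,\beta,\gamma\in\Lambda_n$ we have $c^\gamma_{\alpha,\beta}\neq0$ if and only if $|\gamma|=|\alpha|+|\beta|$ and $\sum_{\mathsf K}\gamma_k\leq\sum_{\mathsf I}\alpha_i+\sum_{\mathsf J}\beta_j$ for all Horn triples.

\textbf{Fact 3} \cite{KT,Ka}. A \textit{hive} is an integer-valued function $\mathcal H$ on $\{(i,j,k)\in\mathbb{Z}_{\geq0}^3: i+j+k=m\}$ that satisfies
\begin{equation*}
\mathcal H(i+1,j+1,k)+\mathcal H(i+1,j,k+1)\geq\mathcal H(i+2,j,k)+\mathcal H(i,j+1,k+1)
\end{equation*}
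and the inequalities obtained by permuting the coordinates. Consider its successive differences from $(m,0,0)$ to $(0,m,0)$, from $(0,m,0)$ to $(0,0,m)$, and from $(m,0,0)$ to $(0,0,m)$. We have $c^\gamma_{\alpha,\beta}\neq0$ if and only if these are $\alpha,\beta,\gamma$ for some hive. By Kamnitzer's theorem, every hive comes from three $\mathbb{C}[[\pi]]$-lattices of rank $m$: the value $\mathcal H(i,j,k)$ is the largest volume of a lattice spanned by $i$ vectors of the first, $j$ of the second and $k$ of the third.

\subsection{$P$-adic symmetric spaces}
Let $L_0$ be the standard lattice, whose stabilizer is $K$. In Cases 1, 2 and 4, $H$ is the centralizer of a map $\sigma$ preserving $L_0$. In \textbf{Case 1}, $\sigma$ is multiplication by $\sqrt a$ on $F^{2n}=E^n$. In \textbf{Case 2} it is Galois conjugation, and in \textbf{Case 4} it is $\mathrm{diag}(1^n,(-1)^n)$. The double coset $K\gamma_\mu H$ consists of those $g$ for which $L=g^{-1}L_0$ and $\sigma L$ have relative position $\mu\bar\mu$. In \textbf{Case 3} it consists of those $g$ with $gJ_ng^t\in Kp^{\mu^2}K$, where $J_n=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$. See \cite[\S2]{V}.

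Adding $1$ to every entry of $\lambda$ (and, in Case 3, adding $2$ to every entry of $\mu$) does not affect Theorems \ref{vanishing} and \ref{saturation}. So we may assume that the weights are partitions whenever this is convenient.

In Case 1, \cite[Proposition 3.1]{V} says that the measure of $Kp^\lambda K\cap K\gamma_\mu H$ is $p^{\langle\mu,\rho_1\rangle+\langle\lambda,\rho_2\rangle}I_{\lambda\mu}(p^{-1})$, where $K$ has measure $1$. This expression is unchanged by $\lambda\mapsto\lambda^*$. Hence
\begin{equation}\label{count}
I_{\lambda\mu}(p^{-1})=p^{-\langle\mu,\rho_1\rangle-\langle\lambda,\rho_2\rangle}\,\#\{L\subset L_0: L_0/L\text{ has type }\lambda,\ (L+\sigma L)/L\text{ has type }\mu\}.
\end{equation}

\subsection{Filtered spaces}
A basis $(v_s)$ of an $F$-vector space $V$, with real weights $\beta_s$, defines a filtration $C$, in which $C^{\geq z}$ is spanned by the $v_s$ with $\beta_s\geq z$. We define $C^{>z}$ similarly. For a subspace $U$, let $\deg_CU$ be the sum of the weights of the induced filtration. Equivalently,
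\begin{equation}\label{plucker}
\deg_CU=\min\Big\{\sum_{s\in R}\beta_s:\text{the Pl\"ucker coordinate of $U$ indexed by $R$ is nonzero}\Big\}.
\end{equation}
A \textit{triple} is a space with three filtrations $A,B,C$, and we put $\deg=\deg_A+\deg_B+\deg_C$. It is \textit{semistable} if $\deg V=0$ and $\deg U\leq0$ for all $U$. Semistable triples form an abelian category, closed under extensions, in which the subobjects are the subspaces of degree $0$ (see \cite{FW}). The simple objects are called \textit{stable}.

\begin{lemma}\label{rounding}
In a semistable triple, replace the weights $\beta_s$ of $C$ by $\beta_s+\delta_s$, where $\sum\delta_s=0$. Suppose that every subobject of the old triple has new degree at most $0$. Then the new triple is semistable if the $\delta_s$ are small enough. It is also semistable if the positive $\delta_s$ have sum at most $1$ and all weights of the new triple are integers.
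\end{lemma}
\begin{proof}
By \eqref{plucker}, the degree takes finitely many values, and it increases by at most the sum of the positive $\delta_s$. So a negative degree remains negative in the first case, and becomes an integer less than $1$ in the second.
\end{proof}

\section{Main Results}

In this section we prove Theorems \ref{evaluation} and \ref{vanishing}. In Cases 1, 2 and 4 the method is to study the intermediate lattice $L+\sigma L$.

A \textit{chain} of type $(\lambda,\mu,\beta)$ consists of lattices $L\subset N\subset M$ of rank $2n$ such that $M/L$, $N/L$, $M/N$ have types $\lambda,\mu,\beta$. Its tableau is that of $N/L\subset M/L$. Let $\bar L$ and $\bar M_k$ be the images of $L$ and $N\cap\pi^{k+1}M$ in $\bar N=N/\pi N$, and put
\begin{equation*}
d_k=\codim\bar M_k=\#\{j:\beta_j\leq k\},\qquad r_k=\codim(\bar L+\bar M_k).
\end{equation*}
Lifting a basis of $\bar N$ adapted to $\bar L$ and to the flag $\bar M_k$, we obtain a basis $(e_j)$ of $N$ such that $(\pi^{-\beta_j}e_j)$ is a basis of $M$ and some of the $\bar e_j$ span $\bar L$. Call these $e_j$ \textit{negative} and the others \textit{positive}. The type $\lambda^{(1)}$ of $M/(L+\pi N)$ is obtained by adding $1$ to $\beta_j$ for each positive $e_j$. So $r_k$ is the number of boxes of $\lambda^{(1)}/\beta$ in the first $k+1$ columns, and it depends only on the tableau.

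\begin{definition}
A chain, or its tableau, is \textbf{ballot} if $2r_k\leq d_k$ for all $k$. For a ballot tableau $\tau$ with $\beta=\nu^2$, put
\begin{gather*}
w_\tau(t)=\prod_{k\geq0}w\big(\tfrac12d_{k-1}-r_{k-1},\,m_k(\nu),\,r_k-r_{k-1};t\big),\\
w(u,b,m;t)=\prod_{i=0}^{m-1}\frac1{1-t^{2b-i}}\ \sum_{j=0}^m(-1)^jt^{j(2b-m)+\binom{j+1}2}\frac{v_m(t)}{v_j(t)v_{m-j}(t)}\prod_{i=0}^{j-1}(1-t^{2(u-i)})\prod_{i=j}^{m-1}(1-t^{2(u+b-i)}).
\end{gather*}
\end{definition}

\begin{lemma}\label{prob}
Let $u,b,m\geq0$ and $m\leq\min(2b,u+b)$. Choose an $m$-tuple in $\mathbb{F}_{p^2}^{u+b}$ uniformly among those that are $\mathbb{F}_p$-independent modulo $\mathbb{F}_{p^2}^u$. It is $\mathbb{F}_{p^2}$-independent with probability $w(u,b,m;p^{-1})$. This probability is positive, and $w(u,b,m;0)=1$.
\end{lemma}
\begin{proof}
There are $p^{2um}\prod_{i<m}(p^{2b}-p^i)$ tuples to choose from. Let $R\subset\mathbb{F}_p^m$ be a subspace of dimension $j$. The number of $\mathbb{F}_{p^2}$-independent tuples whose combinations with coefficient vector in $R$ all lie in $\mathbb{F}_{p^2}^u$ is $\prod_{i<j}(p^{2u}-p^{2i})\prod_{j\leq i<m}(p^{2u+2b}-p^{2i})$. Summing over $R$ against the M\"obius function $(-1)^jp^{\binom j2}$ gives the formula, from which the value at $t=0$ is read off.

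For positivity, extend a basis $e'_1,\dots,e'_u$ of $\mathbb{F}_{p^2}^u$ by $e_1,\dots,e_b$. Take the $e_i$ with $i\leq\min(m,b)$ and the $\sqrt a\,e_i+e_i'$ with $i\leq m-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evaluation}]
Let $t=p^{-1}$ and $M=L_0$. We sort the lattices in \eqref{count} by $N=L+\sigma L$ and by the tableau $\tau$ of the chain. Since $N$ is a lattice over the integers of $E$, the type of $M/N$ has the form $\beta=\nu^2$. By \cite[Ch.~V (2.9)]{Mac}, there are $p^{\langle\beta,\rho_2\rangle}v_n(t^2)/v_\nu(t^2)$ such $N$, and $M$ has $p^{2\langle\lambda,\rho_2\rangle}v_{2n}(t)/v_\lambda(t)$ sublattices of cotype $\lambda$ over $\mathbb{Z}_p$. Counting all chains in $M$ in two ways, we find that for fixed $N$ the number of $L\subset N$ with tableau $\tau$ is
\begin{equation*}
p^{2\langle\lambda-\beta,\rho_2\rangle+n(\lambda)-n(\mu)-n(\beta)}\,\frac{v_\beta(t)}{v_\lambda(t)}\,f_\tau(t).
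\end{equation*}

We need the proportion of these $L$ with $L+\sigma L=N$. By Nakayama's lemma, the condition is $W\cap\sigma W=0$ for $W=\bar L^\perp\subset\bar N^*$. In other words, an $\mathbb{F}_p$-basis of $W$ must be $\mathbb{F}_{p^2}$-independent. The spaces $D_k=\bar M_k^\perp$ have dimension $d_k/2$ over $\mathbb{F}_{p^2}$, and $W\cap D_k$ has dimension $r_k$ over $\mathbb{F}_p$. So the proportion is zero unless $\tau$ is ballot.

The stabilizer of $M$ and $N$ in $G$ is transitive on the subspaces $W$ with given $r_k$, so $W$ is uniformly distributed among them. We may therefore build $W$ by adding, at stage $k$, a uniformly chosen tuple of $r_k-r_{k-1}$ vectors of $D_k$ that are $\mathbb{F}_p$-independent modulo $D_{k-1}$. Apply Lemma \ref{prob} modulo the $\mathbb{F}_{p^2}$-span of the earlier vectors. This shows that the proportion is $w_\tau(t)>0$.

The powers of $p$ cancel, because $\langle\lambda-\beta,\rho_2\rangle-\langle\mu,\rho_1\rangle=n(\mu)+n(\beta)-n(\lambda)$. The identity thus holds for infinitely many $t$, and hence for all $t$. The last assertion follows from Fact 1 and Lemma \ref{prob}.
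\end{proof}

Setting $t=0$ recovers Kwon's branching rule (see \cite{Kw,LL}):
\begin{equation}\label{kwon}
[\lambda:\mu]=\sum_\nu\#\{\tau\in\LR(\lambda,\mu,\nu^2):\tau\text{ is ballot}\}.
\end{equation}
We next replace chains by objects whose weights can vary continuously.

\begin{definition}
A triple of dimension $2n$ has \textbf{type} $(\lambda,\mu,\beta)$ if $A,B,C$ have weights $-\lambda$, $(\mu,0^n)$, $\beta$, where $\mu\geq0$. Real entries are allowed. Put $V^+=B^{>0}$. The triple is \textbf{ballot} if it is semistable and
\begin{equation*}
\theta(z):=\tfrac12\dim V/C^{>z}-\dim V^+/(V^+\cap C^{>z})\geq0\quad\text{for all }z\in\mathbb{R}.
\end{equation*}
\end{definition}

\noindent This property is preserved when the same constant is added to all entries of $\lambda$ and $\beta$.

\begin{proposition}\label{bridge}
For partitions $\lambda,\mu,\beta$, there is a ballot chain of type $(\lambda,\mu,\beta)$ if and only if there is a ballot triple of that type.
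\end{proposition}
\begin{proof}
By Fact 1 we may work over $\mathbb{Z}_p$. For a filtration $A$ with integer weights and a submodule $L\subset V$, put $\phi_AL=\sum_ip^{-i}(L\cap A^{\geq i})$. A lattice has a basis adapted to $A$, and $\phi_A$ multiplies each basis vector of weight $i$ by $p^{-i}$. So $\Phi=\phi_A\phi_C\phi_B$ preserves inclusions and adds $\deg V$ to volumes.

Given a ballot chain, define $C$ by the basis $(e_j)$ and the weights $\beta_j$, so that $\phi_CN=M$. Choose $A$ with $\phi_AM=L$, by the theory of elementary divisors. Let $V^+$ be the span of the positive $e_j$, and take a basis $(f_j)$ of $N$ such that $(p^{\mu_j}f_j)$ is a basis of $L$. The reduction of $V^+$ is complementary to $\bar L$. So we can move each $f_j$ with $\mu_j>0$ into $V^+$ by adding an integral combination of those with $\mu_j=0$. The new basis defines $B$, with $B^{>0}=V^+$ and $\phi_BL=N$. Then $\theta(k)=\frac12d_k-r_k\geq0$ and $\Phi L=L$. For a subspace $U$, the operator defined by the induced filtrations maps $L\cap U$ into itself, so $\deg U\leq0$.

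Conversely, take a ballot triple. Choose a lattice $L$ for which the length $e(L)$ of $(L+\Phi L)/L$ is least, and set $L^0=L$ and $L^{k+1}=L^k+\Phi L^k$. The module $L^{k+2}/L^{k+1}$ is a quotient of $\Phi L^{k+1}/\Phi L^k$, which has length $e(L^k)$. By minimality and induction, $\Phi L^{k+1}\cap L^{k+1}=\Phi L^k$. Hence $\Phi L^k\cap L^1=\Phi L$ for all $k$.

Let $L^\infty=\bigcup L^k$, and let $U$ be the largest subspace contained in it. Then $L^\infty/U$ is an open submodule containing no line, so it is a lattice by local compactness. We have $U\subset\Phi L^\infty=\bigcup\Phi L^k\subset L^\infty$. On modules containing $U$, the operator $\Phi$ agrees with that of the quotient triple $V/U$. Since $\deg V/U\geq0$, we get $\Phi L^\infty=L^\infty$. Thus $L^1\subset\Phi L^k$ for large $k$. It follows that $L^1=\Phi L$, and then $\Phi L=L$ by comparing volumes.

Put $N=\phi_BL$ and $M=\phi_CN$. In $\bar N$, the reduction of $V^+$ is complementary to $\bar L$, and the reduction of $C^{>k}$ is $\bar M_k$. So $r_k\leq\dim V^+/(V^+\cap C^{>k})\leq d_k/2$.
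\end{proof}

Replacing a ballot triple by the direct sum of its Jordan-H\"older factors preserves its type and does not decrease $\theta$. We call the stable summands \textit{pieces}. In each piece, choose a basis $(v_s)$ adapted to $C$ and $V^+$. The indices $s$ will be called \textit{slots}. A slot has a weight $\beta_s$ and a sign: it is positive if $v_s\in V^+$ and negative otherwise. We say that a triple in this form is \textit{presented}. For a presented triple,
\begin{equation}\label{slots}
2\theta(z)=\#\{s\text{ negative}:\beta_s\leq z\}-\#\{s\text{ positive}:\beta_s\leq z\}.
\end{equation}

\begin{lemma}\label{polytope}
The types of ballot triples of dimension $2n$ form a finite union of closed rational polyhedral cones. They satisfy $\beta_1\leq\lambda_1$ and $|\beta|=|\lambda|-|\mu|$, so $\beta$ is bounded when $\lambda$ and $\mu$ are.
\end{lemma}
\begin{proof}
Order the slots by increasing weight, with negative slots first among those of equal weight. Then at least half of every initial segment is negative. Fix ordered bases for $A,B,C$ and vary the weights, keeping their weak order and keeping the zero weights of $B$ at zero. The condition $\theta\geq0$ persists. By \eqref{plucker}, semistability is one of finitely many systems of rational linear inequalities. Finally, a line of largest $C$-weight has degree at least $\beta_1-\lambda_1$.
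\end{proof}

\begin{lemma}\label{graph}
Consider a connected graph, in which loops, multiple edges and half-edges are allowed. Suppose that its edges and half-edges have real weights whose sum at each vertex is an integer (a loop counts twice), and that these sums determine the weights. Then there is at most one cycle, and it is odd. The weights off the cycle are integers, and those on it are either all integers or all in $\frac12+\mathbb{Z}$.
\end{lemma}
\begin{proof}
There are at most as many weights as vertices, and the weights on an even cycle could be changed alternately. So the graph is a tree with at most one half-edge, or it has one odd cycle and no half-edge. Removing leaves one at a time shows that the weights off the cycle are integers. Consecutive weights on the cycle are then opposite modulo $\mathbb{Z}$.
\end{proof}

\begin{proposition}\label{case24}
In Cases 2 and 4, if $c^\lambda_{\lambda,\mu\bar\mu}\neq0$, then $\int_Hc_\lambda(\gamma_\mu h)\,dh\neq0$.
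\end{proposition}
\begin{proof}
By duality and Fact 3, there is a hive $\mathcal H$ with differences $\lambda^*,\mu\bar\mu,\lambda^*$. Then $\mathcal H'(i,j,k)=\mathcal H(i,j,k)+\mathcal H(i,k,j)$ is a hive with twice these differences. Let $M,L,L'$ be lattices from which it comes, and put $N=L+L'$. Then $L\subset N\subset M$ and $L'\subset N\subset M$ are chains of the same type $(2\lambda,2\mu,\beta)$. The volume of $\pi^xM+\pi^yL+\pi^zL'$ is the maximum of $\mathcal H'(i,j,k)-ix-jy-kz$, so it is symmetric in $y$ and $z$. Now $r_k$ is the length of
\begin{equation*}
(\pi^{k+1}M+L+L')/(\pi^{k+1}M+L+\pi L'),
\end{equation*}
so the two chains have the same $r_k$. Since $\bar L+\bar L'=\bar N$, we get $2r_k\leq d_k$. Applying Proposition \ref{bridge} and halving the weights gives a ballot triple of type $(\lambda,\mu,\beta/2)$.

Among presented ballot triples with these $\lambda,\mu$, choose one with $\sum\beta_s^2$ maximal (Lemma \ref{polytope}). By \eqref{slots}, we can match the positive slots with distinct negative slots of smaller or equal weight. Form a graph on the pieces, whose edges are the matched pairs of equal weight and whose half-edges are the other slots. Suppose that some change of the weights of this graph preserves the sums at all vertices. A small multiple of it, of either sign, gives a ballot triple by Lemma \ref{rounding}, and one of the two signs increases $\sum\beta_s^2$. So Lemma \ref{graph} applies to every component.

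On each cycle with nonintegral weights, choose an edge. Raise its positive slot by $\frac12$, lower its negative slot by $\frac12$, and change the other edges alternately by $\pm\frac12$ so as to preserve the sums at the vertices. The matched slots remain weakly ordered. By Lemma \ref{rounding}, applied to each piece, we obtain a ballot triple with integer weights.

After a shift, Proposition \ref{bridge} gives a ballot chain $L\subset N\subset M$ with these $\lambda$ and $\mu$. We extend scalars to $E$ in Case 2. The basis $(e_j)$ can be divided into pairs $(e_i,e_j)$ with $e_i$ negative and $\beta_i\leq\beta_j$. Define $\sigma e_i=e_i+e_j$ and $\sigma e_j=-e_j$, linearly in Case 4 and semilinearly in Case 2. This involution preserves $N$ and $M$, and $L+\sigma L=N$. Since $p$ is odd and $E$ is unramified, $(M,\sigma)$ is isomorphic to $(L_0,\sigma)$. So $Kp^{\lambda^*}K$ meets $\gamma_\mu H$. The hypothesis is invariant under $\lambda\mapsto\lambda^*$, and the result follows.
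\end{proof}

For Case 3 we need an inequality for singular values.

\begin{lemma}\label{singular}
Let $g\in Gl_{2n}(\mathbb{C})$ have singular values $a_1\geq\dots\geq a_{2n}$, and let $gJ_ng^t$ have singular values $b_1,b_1\geq\dots\geq b_n,b_n$. Then $\prod_{\mathsf K}b_k\leq\prod_{\mathsf I}a_{2i-1}\prod_{\mathsf J}a_{2j}$ for every Horn triple.
\end{lemma}
\begin{proof}
In a suitable orthonormal basis $(e_i)$, the form with matrix $gJ_ng^t$ is $\omega=\sum b_k\,e_{2k-1}^*\wedge e_{2k}^*$. Give $\mathbb{C}^{2n}$ the quaternionic structure $\jj e_{2k-1}=e_{2k}$. Let $(f_i)$ be an orthonormal basis of right singular vectors of $g^t$, ordered like the $a_i$. Write $\mathsf K=\{k_1<\dots<k_r\}$ and $\mathsf L=(2\mathsf I-1)\cup2\mathsf J=\{l_1<\dots<l_{2r}\}$. We claim that some $\jj$-stable subspace $U$ of complex dimension $2r$ satisfies
\begin{equation*}
\dim U\cap\langle e_1,\dots,e_{2k_i}\rangle\geq2i\quad(i\leq r),\qquad \dim U\cap\langle f_{l_i},\dots,f_{2n}\rangle\geq2r+1-i\quad(i\leq2r).
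\end{equation*}

The second conditions define a complex Schubert variety, of class $s_{\kappa(\mathsf L)}$. On the quaternionic Grassmannian the tautological bundle has Chern roots $\pm x_1,\dots,\pm x_r$. By the bialternant formula, the class restricts there to
\begin{equation*}
s_{\kappa(\mathsf L)}(x,-x)=\pm s_{\kappa(\mathsf I)}(x^2)\,s_{\kappa(\mathsf J)}(x^2).
\end{equation*}
Up to sign, the classes $s_\kappa(x^2)$ are the basis dual to the quaternionic Schubert varieties \cite[Appendix A]{PrR}. The first conditions define the variety dual to $s_{\kappa(\mathsf K)}(x^2)$. The pairing is nonzero for a Horn triple, which proves the claim.

The singular values of $\omega|_U$ are the eigenvalues of the compression of $\mathrm{diag}(b_1,b_1,\dots,b_n,b_n)$ to $U$. By the min-max principle, the Pfaffian of $\omega|_U$ in an orthonormal basis has modulus at least $\prod_{\mathsf K}b_k$. Since $J_n$ has norm $1$, this modulus is at most the product of the singular values of $g^t|_U$. By min-max again, that product is at most $\prod_{\mathsf L}a_l$.
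\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Theorem \ref{known}, (2) implies (1), and (1) implies (2) for all large primes. It remains to show that (3) implies (2) for every $p$, and that (2) for all large $p$ implies (3).

\textbf{Case 1.} By Theorem \ref{evaluation} and \eqref{kwon}, both (2) and (3) say that some $\LR(\lambda,\mu,\nu^2)$ contains a ballot tableau.

\textbf{Cases 2 and 4.} If (2) holds, there are lattices $L$ and $\sigma L$, in relative position $\mu\bar\mu$, which both contain $L_0$ with quotient of type $\lambda$. After one of them is rescaled, Fact 1 gives (3). The converse is Proposition \ref{case24}.

\textbf{Case 3.} If (3) holds, Fact 1 gives $g_1,g_2\in Gl_n(F)$ with elementary divisors $\lambda^o,\lambda^e$, such that $g_1g_2^t$ has elementary divisors $\mu$. Then $\mathrm{diag}(g_1,g_2)$ lies in $Kp^\lambda K\cap K\gamma_\mu H$.

Conversely, suppose that for all large $p$ there is a matrix $g$ over $\mathbb{Z}_p$ such that $g$ and $gJ_ng^t$ have elementary divisors $\lambda$ and $\mu^2$. Then $|\lambda|=|\mu|$. These are conditions on minors, and they depend only on $g$ modulo $p^m$ for a fixed $m>2|\lambda|$. A nonprincipal ultraproduct of the rings $\mathbb{Z}/p^m$ is isomorphic to $\Bbbk[\pi]/(\pi^m)$, with $\Bbbk$ a field of characteristic zero. Every finitely generated subfield of $\Bbbk$ embeds in $\mathbb{C}$. So there is a matrix $g(\pi)$ over $\mathbb{C}[\pi]$ satisfying the same conditions over $\mathbb{C}[[\pi]]$.

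As $z\to0^+$, the singular values of $g(z)$ and $g(z)J_ng(z)^t$ have the orders of magnitude $z^{\lambda_i}$ and $z^{\mu_k}$. Lemma \ref{singular} therefore gives the inequalities of Fact 2 for $(\lambda^e)^*,(\lambda^o)^*,\mu^*$. Dualizing gives (3).
\end{proof}

\section{Saturation in the symplectic case}

Call a ballot triple \textit{admissible} if every weight of $C$ has even multiplicity. Call $(\lambda,\mu)$ \textit{feasible} if there is an admissible triple of type $(\lambda,\mu,\beta)$ for some real $\beta$. Such a triple is a \textit{solution} if all its weights are integers. By \eqref{kwon} and Proposition \ref{bridge}, $[\lambda:\mu]\neq0$ if and only if there is a solution. In that case $|\lambda|-|\mu|=|\beta|$ is even. We call an integral pair \textit{even} or \textit{odd} according to the parity of $|\lambda|-|\mu|$.

By Lemma \ref{polytope}, a rational pair is feasible if and only if $[N\lambda:N\mu]\neq0$ for some $N$. So we must show that every even feasible pair has a solution.

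We use the moment map description of the feasible rational pairs (see \cite[\S3]{BS}). They form a convex cone. Moreover, $(\lambda,\mu)$ is feasible if and only if there is a Hermitian matrix $Q$ with eigenvalues $\lambda$ such that $Q-\jj Q\jj^{-1}$ has eigenvalues $\mu\bar\mu$. Here $\jj$ is a fixed antiunitary map with $\jj^2=-1$.

A \textit{decomposition} of an integral pair distributes the entries of $\lambda$ and $\mu$ among two or more feasible pairs of smaller rank. Let $\mathbf m(\lambda,\mu)$ be the vector whose coordinates are the $m_i(\lambda)$ for $i\in\mathbb{Z}$, the $m_i(\mu)$ for $i>0$, and $\sqrt2\,m_0(\mu)$.

\begin{lemma}\label{norm}
If an odd feasible pair of rank $n$ has no decomposition, then $\|\mathbf m(\lambda,\mu)\|^2<2n^2$.
\end{lemma}
\begin{proof}
Take $Q$ as above, and let $\mathcal K$ be the compact symplectic group defined by $\jj$. Suppose that the stabilizer of $Q$ in $\mathcal K$ is infinite. Then some Hermitian $D\neq0$ commutes with $Q$ and anticommutes with $\jj$. The eigenspaces of $D^2$ are stable under $Q$ and $\jj$, so there is only one. Thus $D$ has two eigenspaces $W_\pm$, which are exchanged by $\jj$. The trace of $Q-\jj Q\jj^{-1}$ on $W_+$ is
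\begin{equation*}
\sum\pm\mu_i=\operatorname{tr}Q|_{W_+}-\operatorname{tr}Q|_{W_-}\equiv|\lambda|\pmod 2,
\end{equation*}
contrary to oddness.

So the stabilizer is finite. The moment map $Q\mapsto Q-\jj Q\jj^{-1}$ on the unitary orbit is therefore a submersion at $Q$. Its fiber contains an orbit, with finite stabilizer, of the centralizer of $Q-\jj Q\jj^{-1}$ in $\mathcal K$. Comparing dimensions gives
\begin{equation*}
4n^2-\sum_im_i(\lambda)^2-(2n^2+n)\geq\sum_{i>0}m_i(\mu)^2+2m_0(\mu)^2+m_0(\mu).\qedhere
\end{equation*}
\end{proof}

\noindent\textbf{Extensions of pieces:}

Let $X,X'$ be distinct pieces of a presented triple. Write $\Hom_A$, $\Hom_B$, $\Hom_C$ for the spaces of linear maps $X\to X'$ that preserve the indicated filtration. Given linear maps $u_A,u_B:X\to X'$, replace $A$ by $(1+u_A)A$ and $B$ by $(1+u_B)B$. This makes $X\oplus X'$ an extension with subobject $X'$ and quotient $X$. It splits if and only if some $\psi\in\Hom_C$ satisfies $\psi-u_A\in\Hom_A$ and $\psi-u_B\in\Hom_B$. If it does not split, we call it an \textit{arrow} $X\to X'$.

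Let $y$ be a positive slot of $X$ and $s$ a negative slot of $X'$, with $\beta_y>\beta_s$. Every map in $\Hom_B+\Hom_C$ has zero $(s,y)$ entry. So any $u_B$ with a nonzero $(s,y)$ entry gives an arrow. The \textit{shear} of $y$ and $s$ is the case in which $u_A=0$, $u_Bv_y=v_s$, and $u_B$ kills the other basis vectors.

We will use the following observation and its dual.
\begin{quote}
$(*)$ In an extension of a sum of pieces by a sum of pairwise nonisomorphic pieces, a subobject whose image in the quotient contains $X$ must contain every $X'$ with an arrow $X\to X'$.
\end{quote}
Indeed, its intersection with the second sum is a sum of pieces. If $X'$ were missing, then dividing by the other pieces of that sum would split the arrow.

A \textit{run} is a sequence of arrows $X_1\to\dots\to X_m$ between distinct pieces, applied in any order. We allow $m=1$.

\begin{lemma}\label{run}
Suppose that weights of $C$ in a run are increased by a total of $1$ in $X_1$, decreased by a total of $1$ in $X_m$, and otherwise unchanged. If all the resulting weights of $A,B,C$ are integers, the result is semistable.
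\end{lemma}
\begin{proof}
The subquotient on $X_i\oplus X_{i+1}$ is the given arrow. By $(*)$ and induction, the nonzero subobjects of the run are the spaces $X_i\oplus\dots\oplus X_m$. Their new degrees are $0$ or $-1$, so Lemma \ref{rounding} applies.
\end{proof}

\noindent\textbf{The graph of an admissible triple:}

A \textit{pairing} of a presented admissible triple divides the slots into pairs of equal weight. We regard these pairs as the edges of a graph on the pieces. An edge is positive, negative or mixed, according to the signs of its slots. The pairing is \textit{proper} if no positive edge has the same weight as a negative edge.

Given a proper pairing, list the edges by increasing weight. By \eqref{slots}, we can match each positive edge in turn with the last unmatched negative edge before it. A matched pair is a \textit{link}, and its two edges are its \textit{ends}. An unmatched negative edge is \textit{free}. There are $m_0(\mu)$ free edges.

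A \textit{bundle} $b$ is a link, a free edge or a mixed edge, and $|b|$ is its number of edges. Let $\beta^-(b)$ and $\beta^+(b)$ be the weights of its negative and positive slots, with $\beta^+(b)=\infty$ for a free edge. Put $\mathcal J(b)=[\beta^-(b),\beta^+(b)]$. By properness, $\beta^-(b)<\beta^+(b)$ for a link, and any two of these intervals are nested or disjoint.

Suppose that we change the weights of edges, keeping $\beta^-(b)\leq\beta^+(b)$, and shear some disjoint pairs of slots $(y,s)$. A shear replaces $v_y$ by $v_y+v_s$ in the basis of $V^+$. So, in terms of the new weights,
\begin{equation}\label{slack}
\theta=\sum_{b}\mathbf 1_{[\beta^-(b),\beta^+(b))}-\sum_{(y,s)}\mathbf 1_{[\beta_s,\beta_y)}.
\end{equation}

\medskip
\noindent From now on, we suppose that $(\lambda,\mu)$ is an even feasible pair with no solution, and that $n$ is minimal. A direct sum of solutions is a solution, so there is no decomposition into two even pairs. By grouping parts, we see that
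\begin{equation}\label{minimal}
\text{every decomposition of $(\lambda,\mu)$ has exactly two parts, and both are odd.}
\end{equation}

\begin{proposition}\label{twocycles}
There is a presented admissible triple for $(\lambda,\mu)$, with a proper pairing, whose graph has exactly two cycles $\Gamma_1,\Gamma_2$. They are odd and have no common vertex. The weights on them lie in $\frac12+\mathbb{Z}$, and all other weights are integers. No weight occurs on both cycles.
\end{proposition}
\begin{proof}
The pair $((2n,\dots,2,1),(1^n))$ is feasible, being a union of feasible pairs of rank one. Add a positive rational multiple $\varepsilon$ of it to $(\lambda,\mu)$. For the resulting feasible pair, choose a presented admissible triple with $\sum\beta_s^2$ maximal, and choose a proper pairing. The weights of $A$ are distinct, so the pieces are pairwise nonisomorphic.

We claim that there is no link. Otherwise, raise the positive end of a link and lower its negative end by the same small amount. This increases $\sum\beta_s^2$. Let $\mathcal P$ be the set of pieces whose degree rises, and $\mathcal N$ the set of those whose degree falls. Let $u_B$ send each positive basis vector of the link lying in $\mathcal P$ to the sum of its negative basis vectors lying in $\mathcal N$. This gives an arrow from every piece of $\mathcal P$ to every piece of $\mathcal N$. By $(*)$, a subobject of this extension is a sum of pieces that is contained in $\mathcal N$ or contains $\mathcal N$. Its new degree is at most $0$, so the new triple is semistable by Lemma \ref{rounding}. Since $u_B$ has rank at most one, it lowers $\theta$ by at most $1$, and only on the interval of the link. The new triple is therefore admissible, contrary to maximality.

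As there are no links, every component of the graph is admissible, and $\theta\geq0$ survives any change of edge weights. As in Proposition \ref{case24}, maximality shows that the sums at the vertices determine the weights.

Let $\varepsilon\to0$ along a sequence. For each piece, semistability is one of finitely many systems of linear inequalities in the weights. We may assume that these systems, the signs and the pairing are constant, and that the weights converge. Give the limiting weights to one term of the sequence. Its pieces remain semistable and $V^+$ can only shrink, so each component remains admissible. Now Lemma \ref{graph} applies. Since $|\beta|$ is twice the sum of the edge weights, a component is odd exactly when it has a cycle with nonintegral weights. By \eqref{minimal} and the absence of a solution, there are exactly two components, each with such a cycle.

Pass to Jordan-H\"older factors, and transfer the pairing to slots of the same weights. This splits vertices, so the cycle space of the graph has dimension at most $2$. Each new piece has either no or two slots of nonintegral weight, because the sum of its weights is an integer.

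The pairing may no longer be proper. Suppose that a positive and a negative edge have equal weight, and delete them. Of the three pairings of their four slots, at most one fails to minimize the number of components of the graph. So they can be replaced by two mixed edges without enlarging the cycle space. Repeating this makes the pairing proper.

The edges of nonintegral weight form vertex-disjoint cycles, and their number is even. If all these cycles were even, changing their weights alternately by $\pm\frac12$ would give a solution, by Lemma \ref{rounding} and \eqref{slack}. So there are two odd ones, and the graph has no other cycle. Finally, suppose that the two cycles have edges of equal weight. By properness, these edges have slots of equal sign. Exchanging those slots joins the cycles into a single even cycle, which again gives a solution.
\end{proof}

Fix such a triple. Rounding the weights on an odd cycle leaves one piece with degree $\pm1$. The next definition describes how to move this surplus.

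\begin{definition}
Let $\Gamma$ be one of the two cycles. A \textbf{route} from $\Gamma$ is a sequence of distinct pieces $X_0,\dots,X_m$, of which only $X_0$ lies on $\Gamma$, with signs $\epsilon_0,\dots,\epsilon_m\in\{\pm1\}$. For each $i\geq1$ it has a step of one of two kinds.
\begin{enumerate}
\item \textit{Edge step:} an edge joins $X_{i-1}$ to $X_i$, and $\epsilon_i=-\epsilon_{i-1}$.
\item \textit{Link step:} $\epsilon_i=\epsilon_{i-1}$, and a link has a slot of sign $\epsilon_i$ in $X_{i-1}$ and a slot of sign $-\epsilon_i$ in $X_i$.
\end{enumerate}
No link may be used in two link steps. The route \textbf{delivers} $\epsilon_m$ at $X_m$.
\end{definition}

To \textit{perform} a route, change the weights on $\Gamma$ alternately by $\pm\frac12$, so that both of its slots in $X_0$ receive $\epsilon_0/2$. Add $\epsilon_i$ to the edge of each edge step, and shear the two slots of each link step. The shears involve disjoint slots. Call the route \textit{safe} if afterwards $\beta^-(b)\leq\beta^+(b)$ for all links. A safe route preserves $\theta\geq0$, by \eqref{slack}.

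The link steps group the pieces of a route into runs. The arrows point forward when the sign is $+1$ and backward when it is $-1$. Lemma \ref{run} applies to every run but the last, and Lemma \ref{rounding} applies to the other pieces of $\Gamma$. The last run also satisfies Lemma \ref{run} if we complete it in one of two ways:
\begin{enumerate}
\item[(a)] We move weights in $X_m$ in the direction $-\epsilon_m$, by a total of $1$.
\item[(b)] Disjoint routes from the two cycles deliver $+1$ at $X$ and $-1$ at $X'$, and we join their last runs by an arrow $X\to X'$.
\end{enumerate}

We say that a bundle \textit{joins} all the pieces that contain its slots, and we extend this relation transitively.

\begin{lemma}\label{routes}
The cycles $\Gamma_1$ and $\Gamma_2$ are not joined. If a piece $X$ lies on $\Gamma_i$, or is joined to it through a set $\mathcal B$ of bundles, then either sign can be delivered at $X$ by a safe route whose steps use only $\mathcal B$.
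\end{lemma}
\begin{proof}
We use one argument for both statements. For the first, suppose that the cycles are joined. Let $\Gamma=\Gamma_1$, let $\mathcal B$ contain all bundles, and take as target any piece of $\Gamma_2$, with any sign. In this case routes stop on reaching $\Gamma_2$, and we complete them as in (a) by rounding $\Gamma_2$. For the second statement, assume the first. Let $\Gamma=\Gamma_i$, and take as target $X$ with the given sign.

Keep only the edges in $\mathcal B$ and those on the cycles. Take a shortest sequence $T_0,\dots,T_k$ of components of this graph, leading from $\Gamma$ to the target, in which consecutive components are joined by links of $\mathcal B$. Every piece of $T_0$ is reached with either sign, by the choice of $\epsilon_0$. If the same holds for $T_{j-1}$, a link step reaches each endpoint of an edge of $T_j$. If $T_j$ is a tree, the paths from these two endpoints to a given piece have opposite parities, so again both signs are available. Only $T_0$ and a final component containing $\Gamma_2$ can fail to be trees. So there is a route to the target. Choose one with the fewest edge steps.

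Suppose that afterwards a link $b$ has $\beta^+(b)<\beta^-(b)$. The difference $\beta^+(b)-\beta^-(b)$ has fallen by more than $1$. So both ends have moved inward, at least one of them by an edge step, and thus $b\in\mathcal B$. An edge step from $X_{j-1}$ to $X_j$ moves an end of sign $\eta$ inward when $\epsilon_{j-1}=\eta$ and $\epsilon_j=-\eta$. A link step through $b$ would have to arrive at $X_{j-1}$ with sign $-\eta$, or leave $X_j$ with sign $\eta$. Hence there is no link step through $b$.

Let $\eta$ be the sign of the end that is moved first. Leave the route just before that end, or, if it lies on $\Gamma$, start at one of its pieces with sign $\eta$. Cross $b$ by a link step. Then rejoin the route just after the other end, or stop if that end lies on the target cycle. The signs agree, and there are fewer edge steps, a contradiction.

So the route is safe. This proves the second statement. In the first case it gives a solution, contrary to assumption.
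\end{proof}

Each class of joined pieces is an admissible triple. By \eqref{minimal}, there are exactly two classes $Y_1\supset\Gamma_1$ and $Y_2\supset\Gamma_2$, and their pairs $(\lambda^i,\mu^i)$ satisfy the hypotheses of Lemma \ref{norm}.

Call a slot of a bundle $b$ \textit{near} if its piece lies on a cycle, or is joined to one by bundles other than $b$. Otherwise call it \textit{far}. By considering shortest sequences of bundles, we see that every bundle has a near slot, and that no piece contains far slots of two different bundles. Far slots have integer weights, and their pieces do not lie on any route that avoids their bundle. For a link or a free edge, choose as its \textit{entrance} an edge containing a near slot, taking an edge on the cycle if there is one.

\begin{lemma}\label{exclude}
\hfill
\begin{enumerate}
\item A near slot of $Y_1$ and a near slot of $Y_2$ have different weights.
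\item Let $b$ be a link or free edge in one class, with entrance of sign $\eta$. Let $s$ be a slot of sign $-\eta$ in the other class. Then $\beta_s$ is not in the interior of $\mathcal J(b)$. If $\beta_s$ is the endpoint opposite to the entrance, then $s$ is far.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part we construct a solution from a counterexample.

(1) Put $\epsilon=-1$ if both slots are negative, and $\epsilon=1$ otherwise. Deliver $-\epsilon$ at their two pieces by safe routes avoiding their bundles. Then add $\epsilon$ to the weights of both slots. The result is semistable by (a), and all multiplicities are even. The two slots are not sheared. So, as in \eqref{slots}, the last change does not lower $\theta$.

(2) Let $y$ be a near slot of the entrance. Deliver $\eta$ at its piece by a safe route avoiding $b$, and deliver $-\eta$ at the piece of $s$ by a safe route. Neither route shears $y$ or $s$, since a final link step arrives at a slot whose sign is opposite to the one delivered. Now shear $y$ and $s$. The result is semistable by (b). By \eqref{slack}, it is a solution provided that $\beta_s$ has not moved past the endpoint of $\mathcal J(b)$ opposite to the entrance.

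This is automatic if $b$ is free. If $s$ is near and $\beta_s$ equals that endpoint, the common weight is an integer by Proposition \ref{twocycles}. We then choose the second route to avoid the bundle of $s$, so that neither weight moves.

Suppose that $\beta_s$ is interior. It moves by at most $1$ and all final weights are integers, so it suffices that the opposite end of $b$ not move inward. That end is fixed unless it lies on the cycle. In that case the entrance lies on the cycle too, and we use a route with $m=0$. The two choices of $y$ round the other edges of the cycle in opposite ways, so one choice moves the opposite end outward.
\end{proof}

\begin{lemma}\label{ties}
Let $b,b'$ be bundles in different classes, not both free, with $\mathcal J(b')\subset\mathcal J(b)$. Then $b$ is a link. If its entrance has sign $\eta$, then the slots of sign $-\eta$ in $b$ and $b'$ are all far, have the same weight, and lie in isomorphic pieces. The slots of sign $\eta$ have different weights in $b$ and in $b'$.
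\end{lemma}
\begin{proof}
By Lemma \ref{exclude}(1), $b$ is not a mixed edge. Since $b'$ is not free, it has slots of sign $-\eta$. If their weight were that of the entrance of $b$, then $b'$ would be a mixed edge, again contrary to Lemma \ref{exclude}(1). So, by Lemma \ref{exclude}(2), $b$ is a link, and these slots are far and have the weight of the other end of $b$. Thus $b'$ has a near slot of sign $\eta$, and Lemma \ref{exclude}(1) gives the last assertion. The slots of sign $-\eta$ in $b$ are also far. This follows from Lemma \ref{exclude}(1) if $b'$ is mixed, and from Lemma \ref{exclude}(2), applied to $b'$, if $b'$ is a link.

Now suppose that slots $s$ of $b$ and $s'$ of $b'$, both of sign $-\eta$, lie in nonisomorphic pieces $X$ and $X'$. Take safe routes to near slots of $b$ and $b'$ that avoid these bundles, and whose signs allow the following continuations. Continue the first by a link step through $b$ to the partner of $s$, and then by an edge step to $X$. This changes $\beta_s$ by $-\eta$, which is outward. Continue the second to $X'$. If $b'$ is mixed, use an edge step, which changes $\beta_{s'}$ by $\eta$. If $b'$ is a link, use a link step to $s'$, which leaves $\beta_{s'}$ fixed. Both routes remain safe.

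The new weights of $s$ and $s'$ differ. Call these slots $s_+$ and $s_-$, where $s_+$ has the larger new weight. Before performing the routes, replace the basis vector $v_{s_+}$ by $v_{s_+}+v_{s_-}$. The new basis is still adapted to the old $C$ and to $V^+$. Perform the routes in this basis. Then \eqref{slack} gives $\theta\geq0$. It remains to check the hypothesis of Lemma \ref{rounding} for the summand formed by the two last runs.

If $b'$ is mixed, this summand is $X\oplus X'$. Its only proper nonzero subobjects are $X$ and $X'$. The old vector $v_{s_+}$ now has the weight of $s_-$, so both have new degree $-1$.

If $b'$ is a link, let $X''$ be the piece before $X'$ on the second route, and let $X^0$ be the piece at which that route begins its last run. In the old basis, the final shear has nonzero entries at both $s$ and $s'$. So it gives arrows between $X''$ and each of $X$ and $X'$. If $\eta=1$, then $(*)$ shows that every proper subobject lies in the sum of the pieces other than $X^0$, where no weight rises. If $\eta=-1$, the dual of $(*)$ shows that every nonzero subobject contains $X^0$. The degree of $X^0$ falls by $1$, and degrees in the quotient by $X^0$ rise by at most $1$.

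In all cases we obtain a solution, which is a contradiction.
\end{proof}

We can now find an arrow between the two classes by counting dimensions.

\begin{proof}[Proof of Theorem \ref{saturation}]
Keep the minimal counterexample above, and let $n_1,n_2$ be the ranks of $Y_1,Y_2$. For pieces $X,X'$ in different classes, let $\Hom_+$ be the space of linear maps $X\to X'$ that preserve $V^+$. Consider the natural map
\begin{equation}\label{euler}
\Hom_C\cap\Hom_+\longrightarrow(\Hom/\Hom_A)\oplus(\Hom_+/\Hom_B).
\end{equation}
Its kernel is the space of morphisms of triples from $X$ to $X'$. Let $\chi$ be the dimension of the source minus that of the target, summed over all ordered pairs of pieces in different classes. Counting matrix entries gives
\begin{equation*}
\chi=\sum_im_i(\lambda^1)m_i(\lambda^2)+\sum_{i>0}m_i(\mu^1)m_i(\mu^2)+\sum_{s\in Y_1,\ s'\in Y_2}k(s,s').
\end{equation*}
Here $k(s,s')$ is the sum of three contributions: $+1$ if the slots have the same sign and weight, $-1$ if both are positive, and $-1$ if their signs differ and the negative one has the strictly larger weight.

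We sum $k(s,s')$ over the slots of two bundles $b,b'$ in different classes.
\begin{enumerate}
\item If $\mathcal J(b')$ lies strictly below $\mathcal J(b)$, each positive slot of $b'$ contributes $-1$ with each slot of $b$. The sum is $-2|b||b'|$.
\item If both are free, their weights differ by Lemma \ref{exclude}(1). The sum is $0$.
\item In the situation of Lemma \ref{ties}, the three contributions are $|b||b'|$, $-|b||b'|$ and $0$. The sum is $0$.
\end{enumerate}
These are all the possibilities, up to exchanging $b$ and $b'$. Let $\iota$ be the sum of $|b||b'|$ over the pairs of the third kind. By the Cauchy-Schwarz inequality and Lemma \ref{norm},
\begin{equation*}
\chi=\langle\mathbf m(\lambda^1,\mu^1),\mathbf m(\lambda^2,\mu^2)\rangle-2n_1n_2+2\iota<2\iota.
\end{equation*}

A pair of the third kind gives $|b||b'|$ pairs of isomorphic pieces, since an edge of integer weight is not a loop. Different pairs of bundles give different pairs of pieces, because the slots concerned are far. So the kernels of the maps \eqref{euler} have total dimension at least $2\iota$. Hence one of these maps is not surjective. An element outside its image gives an arrow $X\to X'$ with $u_B\in\Hom_+$.

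Apply this arrow, which changes neither $C$ nor $V^+$. Then perform safe routes that deliver $+1$ at $X$ and $-1$ at $X'$. The result is semistable by (b). Its weights are integers, those of $C$ have even multiplicity, and $\theta\geq0$ by \eqref{slack}. So it is a solution, and this contradiction proves the theorem.
\end{proof}

\begin{example}[1]
Take Case 1, with $n=2$ and $\mu=(1,1)$. For $\lambda=(1,1,0,0)$, Theorem \ref{evaluation} has one term and gives $I_{\lambda\mu}(t)=(1+t)(1+t^2)$. For $\lambda=(1,1,1,1)$ we have $c^\lambda_{\mu,(1,1)}=1$, but the unique tableau has $r_0=d_0=2$. It is not ballot, and the integral vanishes. So the criterion of Theorem \ref{known} does not extend to all $\lambda$.
\end{example}

\begin{example}[2]
Let $n=2$, $\lambda=(3,2,1,0)$ and $\mu=(2,1)$. Then $[2\lambda:2\mu]=1$, by the interlacing rule for $Spin(5)\subset Spin(6)$, while $[\lambda:\mu]=0$. So the parity condition in Theorem \ref{saturation} is needed. The union of two copies of this pair is even and feasible. Hence, for $n=4$, $\lambda=(3,3,2,2,1,1,0,0)$ and $\mu=(2,2,1,1)$, the integral of Case 1 is nonzero at every odd prime.
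\end{example}

\begin{remarks}
We have evaluated the integral only in Case 1. In the other three cases we have determined when it vanishes, but not its value. Pasquier and Ressayre reduced their general question to the pair $Sp(2n)\subset Sl(2n)$ and to tensor products for simply laced groups. Theorem \ref{saturation} settles the first of these, and we make no claim about the second.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{BS} A. Berenstein and R. Sjamaar, \textit{Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{FW} G. Faltings and G. W\"ustholz, \textit{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994).

\bibitem{Fei} J. Fei, \textit{Symmetric branching via Laurent phenomenon algebras}, arXiv:2609.32425.

\bibitem{FFLP} S. Fomin, W. Fulton, C.-K. Li and Y.-T. Poon, \textit{Eigenvalues, singular values, and Littlewood-Richardson coefficients}, Amer. J. Math. \textbf{127} (2005).

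\bibitem{HS} Y. Hironaka and F. Sato, \textit{Spherical functions and local densities of alternating forms}, Amer. J. Math. \textbf{110} (1988).

\bibitem{Ka} J. Kamnitzer, \textit{Hives and the fibres of the convolution morphism}, Selecta Math. \textbf{13} (2007).

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, \textit{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem{Kl} T. Klein, \textit{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. \textbf{43} (1968).

\bibitem{Kly} A. Klyachko, \textit{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998).

\bibitem{KT} A. Knutson and T. Tao, \textit{The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{Kw} J.-H. Kwon, \textit{Combinatorial extension of stable branching rules for classical groups}, arXiv:1512.01877.

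\bibitem{La} G. Laffaille, \textit{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France \textbf{108} (1980).

\bibitem{LL} C. Lecouvey and C. Lenart, \textit{Combinatorics of generalized exponents}, arXiv:1707.03314.

\bibitem{Mac} I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Min} J. Min, \textit{Proof of the Newell-Littlewood saturation conjecture}, arXiv:2409.00233.

\bibitem{Offen} O. Offen, \textit{Relative spherical functions on $\wp$-adic symmetric spaces (three cases)}, Pacific J. Math. \textbf{215} (2004).

\bibitem{OAI} OpenAI, \textit{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.

\bibitem{Pa} P.-E. Paradan, \textit{Eigenvalues, singular values, and the O'Shea-Sjamaar theorem}, preprint.

\bibitem{PR} B. Pasquier and N. Ressayre, \textit{The saturation property for branching rules -- examples}, arXiv:1209.3589.

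\bibitem{PrR} P. Pragacz and J. Ratajski, \textit{Formulas for Lagrangian and orthogonal degeneracy loci; $\tilde Q$-polynomial approach}, Compositio Math. \textbf{107} (1997).

\bibitem{RV} E. Rains and M. Vazirani, \textit{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform. Groups \textbf{12} (2007).

\bibitem{Sch} M. Schmidmeier, \textit{From Littlewood-Richardson sequences to subgroup embeddings and back}, arXiv:0709.2920.

\bibitem{Su} S. Sundaram, \textit{On the combinatorics of representations of $Sp(2n,\mathbb{C})$}, Ph.D. thesis, MIT, 1986.

\bibitem{VV} V. Venkateswaran, \textit{Vanishing integrals for Hall-Littlewood polynomials}, Transform. Groups \textbf{17} (2012).

\bibitem{V} V. Venkateswaran, \textit{A $p$-adic interpretation of some integral identities for Hall-Littlewood polynomials}, arXiv:1407.3755.

\end{thebibliography}

\end{document}
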